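\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dl}{\ensuremath{\mathsf{d}\ell\mathsf{PCF_V}}}
\newcommand{\PCF}{\textsf{PCF}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\lin}{\multimap}
\newcommand{\fix}{\mathtt{fix}}
\newcommand{\tick}{\mathtt{tick}}
\newcommand{\case}{\mathtt{case}}
\newcommand{\nb}[1]{\underline{#1}}
\newcommand{\ifz}[3]{\mathtt{ifz}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}

\title{Linear Dependent Types:\\ Relative Completeness at All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Petit proved their type system \dl\ relatively complete for programs and for total functions on the natural numbers, assuming a universal equational program. We extend completeness to open terms of arbitrary type and remove the assumption. The original rules are complete for a class of specifications which includes types of every order, but not for all specifications. With one further rule, a rule of consequence, a judgement is derivable if and only if it is true, with no loss in its cost bound. The side condition of the rule does not mention the term and is a single first-order index inequality, so no stronger oracle is needed. This rests on two results: a numerical specification depends on only finitely many typings of a term, and semantic entailment between numerical specifications is decidable at every type.
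\end{abstract}

\section{Introduction}

A verification method is \emph{relatively complete} if it proves every true specification once it is given an oracle for the underlying data~\cite{Cook}. The strength of such a result depends on which specifications it covers and on what the oracle is asked. Both points are delicate for higher-order programs. One would like to specify a functional on its own, independently of its clients, while asking the oracle only about numbers.

Linear dependent types, due to Dal Lago and Gaboardi~\cite{DLG}, describe the results and the running time of \PCF\ terms by first-order \emph{index terms}. Their oracle decides inequalities between these. Dal Lago and Petit~\cite{DLP} introduced the call-by-value system \dl\ and proved the following. Suppose that the equational program interpreting index terms is universal, and that $t:\Nat\Rightarrow\Nat$ terminates on every input. Then $t$ has a type describing its results, with a weight bounded by its running time.

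Later work has made this theorem easier to use. The inference algorithm of~\cite{GoT} annotates terms of any type and produces an equational program tailored to the term, but the completeness statement there concerns base and first-order types. Wuttke~\cite{Wuttke}, in a thesis which we cite from memory, mechanises the theory, extends it to call-by-push-value, and studies exact weights and compositional typings. We claim no novelty for exact weights at first order. Rajani et al.~\cite{RGGH} obtain completeness for \PCF\ programs by embedding the system of~\cite{DLG} in a theory of amortised cost. To our knowledge, none of these works shows that a given true higher-order judgement can be derived. For program logics, Honda, Berger and Yoshida~\cite{HBY} do obtain relative completeness at all types. Their assertions, however, speak about higher-order functions, so that their oracle must too, and they do not measure cost.

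In this work we ask whether \emph{every} true judgement of \dl\ is derivable, where truth is defined operationally. The answer has three parts.
\begin{itemize}
\item \textbf{The original rules} are complete for \emph{determinate} specifications, up to the order in which the calls to an argument are listed (Theorem~\ref{th:det}). Such specifications exist at every simple type. The equational program may be empty. The theorem of~\cite{DLP} follows, without universality or totality (Corollary~\ref{cor:fun}).
\item \textbf{A new rule is necessary} for arbitrary specifications. Indeed, the original rules separate terms with identical results and costs (Section~\ref{sec:ex}).
\item \textbf{One rule is sufficient.} With a rule of consequence, all true judgements are derivable, relative to the \emph{same} first-order oracle (Theorem~\ref{th:main}). The rule is needed only once, below a judgement which depends on the term alone.
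\end{itemize}
The third part is our main result. It requires deciding entailments which quantify over all \PCF\ terms of a given type (Theorem~\ref{th:dec}). This should be contrasted with Loader's theorem that observational equivalence is undecidable even for finitary \PCF~\cite{Loader}.

\section{Higher-Order Specifications, Intuitively}\label{sec:int}

Suppose that $t$, with free variables $f$ and $x$, is meant to compute $f(0)+\dots+f(x-1)$. A natural specification is
\begin{equation}\label{eq:sum}
f:[b<a]\cdot(\Nat[b]\lin\Nat[F(b)]),\ x:\Nat[a]\ \vdash_K\ t:\Nat[\textstyle\sum_{b<a}F(b)].
\end{equation}
We read it as follows. If a function returns $F(b)$ on input $b$ at cost $c_b$, for each $b<a$, then running $t$ with that function gives the stated sum at cost at most $K+\sum_{b<a}c_b$.

This reading does not mention linearity, but it implies it. The number $c_b$ can be arbitrarily large while $K$ is fixed, so $t$ cannot call $f$ twice on $b$. The function may diverge outside $\{0,\dots,a-1\}$, so $t$ cannot call it there at all. The same reasoning applies at every order: a true specification bounds the interaction between a term and its environment. Bounded interactions have finitely many shapes, and the cost of each shape is a linear function of the costs of its parts. This is why entailment reduces to Presburger arithmetic.

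\subsection{Why Let Costs Vary?}

We allow the environment to put any price in $\mathbb N$ on each of its own function calls, as in the tick-based cost models of amortised analysis. The term being specified always pays $1$ per call. Price $0$ is included so that the weight accounts for all the work of the term itself. Otherwise, $(\lambda y.y)\,\nb0$ could claim weight $0$ merely by declaring an argument $f:[b<1]\cdot(\Nat[0]\lin\Nat[0])$ and not calling it. Prices play no role in specifications whose inputs are numbers.

\section{Derivability and Truth, Formally}

Sections~\ref{sec:idx}--\ref{sec:ty} recall \dl\ from~\cite{DLP}, adding only the prices just discussed.

\subsection{Index Terms and Equational Programs}\label{sec:idx}

Index terms are given by
\[ I,J,K::=a\mid \mathrm f(I_1,\dots,I_n)\mid \textstyle\sum_{a<I}J\mid \triangle_a^{I,J}K. \]
The function symbols include $0$, $1$, $+$ and truncated subtraction. An index term using no others is \emph{pure}. Further symbols, if any, denote partial recursive functions given by a fixed equational program.

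The \emph{forest cardinality} $\triangle_a^{I,J}K$, which binds $a$ in $K$, counts the nodes of an ordered forest of $J$ trees. The nodes are numbered in pre-order from $I$, and node $a$ has $K$ children. The value is undefined unless this describes a finite forest. In the forest counted by $\triangle_b^{0,K}I$, root number $a$ and child number $a$ of node $b$ are respectively
\begin{equation}\label{eq:forest}
\mathit{root}(a)=\triangle_b^{0,a}I,\qquad \mathit{child}(b,a)=b+1+\triangle_b^{b+1,a}I.
\end{equation}
A constraint $I\le J$ holds at a valuation $\rho$ if both sides are defined and the inequality is true. For a set $\Phi$ of constraints on the variables $\phi$, we write $\phi;\Phi\vDash I\le J$ if $I\le J$ holds at every $\rho\vDash\Phi$. These statements are the oracle.

\subsection{Programs}

Terms are simply typed, over the base type $\Nat$:
\[ s,t,u::=x\mid\nb m\mid\lambda^cx.t\mid\fix^cx.t\mid t\,u\mid\mathtt s(t)\mid\mathtt p(t)\mid\ifz stu. \]
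Fixpoints have function types, as the typing rule for them requires. The superscript $c\in\mathbb N$ is a \emph{charge}. A term is \emph{ordinary} if all its charges are $1$, and we then omit them. \emph{Values} $v,w$ are numerals, abstractions, fixpoints and variables of function type. The steps
\[ (\lambda^cx.t)\,v\to t[v/x],\qquad(\fix^cx.t)\,v\to t[\fix^cx.t/x]\,v \]
cost $c$. The usual steps for successor, predecessor and $\mathtt{ifz}$ cost $0$. Steps take place in the contexts
\[ E::=[\cdot]\mid E\,t\mid v\,E\mid\mathtt s(E)\mid\mathtt p(E)\mid\ifz Etu. \]
We write $t\Downarrow^cv$ if $t$ reduces to $v$ at total cost $c$. For an ordinary program, $c$ is the number of substitution steps of the CEK machine of~\cite{DLP}, hence at most its total number of steps. A term without free variables of type $\Nat$ diverges, reduces to a value, or reduces to some $E[x\,v]$.

We use the following abbreviations, with $y$ fresh:
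\[ \Omega=(\fix^0f.f)\,\nb0,\qquad s;t=\ifz st\Omega,\qquad\tick^c\,t=(\lambda^cy.t)\,\nb0. \]
For a finite set $M\subseteq\mathbb N$, the term $\case\ x\ (t_m)_{m\in M}$ is a nest of conditionals on $x,\mathtt p(x),\dots$ which selects $t_m$ when $x$ is $m\in M$, and $\Omega$ otherwise.

\subsection{The Type System}\label{sec:ty}

Types are $\sigma,\tau::=\Nat[I,J]\mid[a<I]\cdot A$, where $A,B::=\sigma\lin\tau$. We write $\Nat[I]$ for $\Nat[I,I]$. Each type refines a simple type, and we always assume that simple types match. Sums of types are defined by
\begin{align*}
[a<I]\cdot A\{a/e\}\ \uplus\ [b<J]\cdot A\{I+b/e\}&=[e<I+J]\cdot A,\\
\textstyle\sum_{a<I}\,[b<J]\cdot A\{b+\sum_{a'<a}J\{a'/a\}/e\}&=[e<\textstyle\sum_{a<I}J]\cdot A.
\end{align*}
For a base type $\sigma$, we have $\sigma\uplus\sigma=\sigma$ and, if $a$ is not free in $\sigma$, $\sum_{a<I}\sigma=\sigma$.

Subtyping $\sqsubseteq$ is relative to $\phi;\Phi$. We have $\Nat[I,J]\sqsubseteq\Nat[I',J']$ if $I'\le I$ and $J\le J'$. The arrow is contravariant on the left and covariant on the right. Finally, $[a<I]\cdot A\sqsubseteq[a<J]\cdot B$ if $J\le I$ and $A\sqsubseteq B$ under $a<J$. Sums and subtyping extend pointwise to contexts.

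Judgements have the form $\phi;\Phi;\Gamma\vdash_Kt:\tau$, with $t$ ordinary, and $K$ is called the \emph{weight}. The rules are in Figure~\ref{fig:rules}.

\begin{figure}[t]
\begin{gather*}
\frac{}{\Gamma,x:\sigma\vdash_0x:\sigma}\,(\mathit{Ax})\qquad
\frac{\Gamma\vdash_It:\sigma\quad\Delta\sqsubseteq\Gamma\quad\sigma\sqsubseteq\tau\quad I\le J}{\Delta\vdash_Jt:\tau}\,(\mathit{Subs})\qquad
\frac{}{\Gamma\vdash_0\nb m:\Nat[m]}\,(n)\\[5pt]
\frac{\Gamma\vdash_Kt:\Nat[I,J]}{\Gamma\vdash_K\mathtt s(t):\Nat[I+1,J+1]}\,(s)\qquad
\frac{\Gamma\vdash_Kt:\Nat[I,J]}{\Gamma\vdash_K\mathtt p(t):\Nat[I-1,J-1]}\,(p)\\[5pt]
\frac{a<I;\ \Gamma,x:\sigma\vdash_Kt:\tau}{\sum_{a<I}\Gamma\vdash_{I+\sum_{a<I}K}\lambda x.t:[a<I]\cdot(\sigma\lin\tau)}\,(\lin)\\[5pt]
\frac{\Gamma\vdash_Kt:[a<1]\cdot(\sigma\lin\tau)\qquad\Delta\vdash_Hu:\sigma\{0/a\}}{\Gamma\uplus\Delta\vdash_{K+H}t\,u:\tau\{0/a\}}\,(\mathit{App})\\[5pt]
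\frac{\Gamma\vdash_Ks:\Nat[I,J]\qquad I\le0;\ \Delta\vdash_Ht:\tau\qquad 1\le J;\ \Delta\vdash_Hu:\tau}{\Gamma\uplus\Delta\vdash_{K+H}\ifz stu:\tau}\,(\mathit{If})\\[5pt]
\frac{\begin{array}{c}b<H;\ \Gamma,x:[a<I]\cdot A\vdash_Jt:[a<1]\cdot B\\ a<I,\,b<H;\ B\{0/a\}\{\mathit{child}(b,a)/b\}\sqsubseteq A\end{array}}{\sum_{b<H}\Gamma\vdash_{H+\sum_{b<H}J}\fix\,x.t:[a<K]\cdot B\{0/a\}\{\mathit{root}(a)/b\}}\,(\mathit{Fix})
\end{gather*}
\caption{The rules of \dl. Only additions to $\phi;\Phi$ are shown. In $(\mathit{Fix})$, $H=\triangle_b^{0,K}I$.}\label{fig:rules}
\end{figure}

\subsection{The Meaning of Judgements}

\paragraph{Instances}
\emph{Numerical types} are intervals and finite lists of arrows:
\[ \sigma,\tau::=\N[i,j]\mid[\sigma_a\lin\tau_a]_{a<r}\qquad(i,j,r\in\mathbb N). \]
We write $\N[m]$ for $\N[m,m]$. The \emph{instance} $\sigma\rho$ of a type at a valuation is obtained by evaluating its indices and expanding $[a<I]\cdot A$ into a list of $I$ entries. A subexpression whose outermost indices are not all defined becomes a special symbol $\bot$. This symbol matters only for soundness.

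Put $\N[i,j]\le\N[i',j']$ if $i'\le i$ and $j\le j'$. Put $[\sigma_a\lin\tau_a]_{a<r}\le[\sigma'_a\lin\tau'_a]_{a<r'}$ if $r'\le r$ and, for all $a<r'$, $\sigma'_a\le\sigma_a$ and $\tau_a\le\tau'_a$. The symbol $\bot$ is related to nothing. These clauses mirror those for subtyping, so induction on simple types gives
\begin{equation}\label{eq:sub}
\sigma\sqsubseteq\tau\text{ under }\phi;\Phi\quad\Longleftrightarrow\quad\sigma\rho\le\tau\rho\text{ for all }\rho\vDash\Phi.
\end{equation}

\paragraph{Potentials}
The \emph{potential} $\|t\|_\tau\in\mathbb N\cup\{\infty\}$ of a closed term is the cost of using it as the numerical type $\tau$ prescribes. This is a realisability semantics in the style of~\cite{DLH,RGGH}. The potential is $\infty$ if $t$ diverges or $\tau=\bot$, and it is $c+\|v\|_\tau$ if $t\Downarrow^cv$. On values,
\begin{align*}
\|\nb m\|_{\N[i,j]}&=0\text{ if }i\le m\le j,\text{ and }\infty\text{ otherwise},\\
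\|v\|_{[A_a]_{a<r}}&=\textstyle\sum_{a<r}\|v\|_{A_a},\\
\|v\|_{\sigma\lin\tau}&=\min\{k\in\mathbb N\cup\{\infty\}:\|v\,w\|_\tau\le k+\|w\|_\sigma\text{ for all closed values }w\}.
\end{align*}
Here $w$ may have any charges. Evaluating $t$ and then $u$ shows that
\begin{equation}\label{eq:app}
\|t\,u\|_\tau\le\|t\|_{[\sigma\lin\tau]}+\|u\|_\sigma.
\end{equation}
Also $\|s;t\|_\tau=\|s\|_{\N[0]}+\|t\|_\tau$. By induction on types, potentials ignore the order of entries in lists, and $\sigma\le\tau$ implies $\|t\|_\tau\le\|t\|_\sigma$.

\paragraph{Specifications}
A \emph{numerical specification} $(\Gamma,k,\tau)$ consists of a context $\Gamma=x_1:\sigma_1,\dots,x_p:\sigma_p$ of numerical types, a number $k$ and a numerical type $\tau$. A term $t$ \emph{satisfies} it if, for every substitution $\gamma$ of closed values,
\[ \|t\gamma\|_\tau\le k+\|\gamma\|_\Gamma,\qquad\text{where }\|\gamma\|_\Gamma=\textstyle\sum_i\|\gamma(x_i)\|_{\sigma_i}. \]
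Equivalently, $\|\hat t\|_{\hat\tau}\le k$, where $\hat t=\lambda^0x_1\dots\lambda^0x_p.t$ and $\hat\tau=[\sigma_1\lin\cdots[\sigma_p\lin\tau]\cdots]$. We call $\hat\tau$ the \emph{curried type} of the specification.

A \emph{specification} is a tuple $S=(\phi;\Phi;\Gamma;K;\tau)$. Its instances are the triples $S\rho=(\Gamma\rho,K\rho,\tau\rho)$ for $\rho\vDash\Phi$. An instance is \emph{defined} if its weight is defined and it contains no $\bot$, and $S$ is defined if all its instances are. We write $\vdash t:S$ if the corresponding judgement is derivable in \dl. We write $\vDash t:S$, and call the judgement \emph{true}, if $t$ satisfies every instance whose weight is defined. Outside Section~\ref{sec:sound}, numerical types contain no $\bot$.

\subsection{Determinacy and Consequence}

\emph{Outputs} $o$ and \emph{inputs} $\iota$ are the numerical types generated by
\[ o::=\N[i,j]\mid[\iota_a\lin o_a]_{a<r},\qquad\qquad \iota::=\N[m]\mid[\,]\mid[o\lin\iota]\mid[\N[m_a]\lin\iota_a]_{a<r}. \]
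The last form is called a \emph{table}. In it we require $r\ge2$ and, whenever $a\ne b$ and $m_a=m_b$, that $\iota_a$ and $\iota_b$ be the same singleton $\N[m]$. A specification is \emph{determinate} if it is defined and, in every instance, the context consists of inputs and the type is an output. A \emph{reordering} permutes the entries of tables and changes nothing else.

Finitely many numerical specifications \emph{entail} another if every term, with any charges, which satisfies the former satisfies the latter. Write $S'\Rightarrow S$ if $S$ is defined and each of its instances is entailed by finitely many defined instances of $S'$. Our additional rule is
\[ \frac{\vdash t:S'\qquad S'\Rightarrow S}{\vdash t:S}\,(\mathit{Cons}). \]
As in Kleymann's rule for Hoare logic~\cite{Kleymann}, the auxiliary variables of the premise can be instantiated independently of those of the conclusion. We shall prove that $S'\Rightarrow S$ is an index inequality, computable from $S'$ and $S$.

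\section{Examples}\label{sec:ex}

Specification~\eqref{eq:sum} is determinate whenever $F$ and $K$ are total. The following true judgements show what goes wrong beyond Theorem~\ref{th:det}. We write them with numerical types, which are expressible by Lemma~\ref{lem:rep}. A judgement about a variable can only be derived by $(\mathit{Ax})$ and $(\mathit{Subs})$, so $x:\sigma\vdash_Kx:\tau$ requires $\sigma\sqsubseteq\tau$.

\paragraph{Intervals}
The judgement
\[ x:\N[0,1]\vdash_0\ifz xx{\nb0}:\N[0] \]
is true, but is not derivable with any weight. In the instance of $(\mathit{If})$, the interval of $x$ would contain $0$ and $1$. The lower bound of the test would then be $0$, so the constraint on the first branch would hold, and the type of that branch would contain $1$. On the other hand, the judgement is derivable for the term $\nb0$, which has the same result and cost on every input. Thus \dl\ is not sound and complete for \emph{any} notion of truth which depends only on results and costs.

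\paragraph{Order}
Let $A=\N[0]\lin\N[0]$ and $B=\N[1]\lin\N[0]$. Then $f:[A,B]\vdash_0f:[B,A]$ is true and determinate, but $[A,B]\not\le[B,A]$. Reordering is therefore needed in Theorem~\ref{th:det}.

\paragraph{Sharing}
With $A$ as above, consider
\[ f:[\,\N[0]\lin[A],\ \N[0]\lin[A]\,]\vdash_0f:[\,\N[0]\lin[A,A]\,]. \]
If $v\,\nb0\Downarrow^cw$, then $v$ has potential $2c+2\|w\|_A$ on the left and $c+2\|w\|_A$ on the right. So the judgement is true. It is not derivable, and no permutation of entries changes it. The condition on repeated entries of tables therefore cannot be dropped.

\section{The Metatheory}

We first prove soundness, and show how a family of numerical derivations gives one derivation of \dl\ (Sections~\ref{sec:rep}--\ref{sec:unif}). Section~\ref{sec:det} treats the original rules. Sections~\ref{sec:fin} and~\ref{sec:dec} analyse arbitrary specifications, and Section~\ref{sec:main} proves the main theorem.

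\subsection{Representing Functions and Types}\label{sec:rep}

Forest cardinalities can perform unbounded search. As a result, the universality assumed in~\cite{DLP} always holds.

\begin{lemma}[Representation]\label{lem:rep}
Every partial recursive function is denoted by a pure index term. If $F$ is a partial recursive map from valuations to numerical types of a fixed simple type, then there is a pure type $\tau$ with $\tau\rho=F(\rho)$ on the domain of $F$. Both constructions are effective.
\end{lemma}
\begin{proof}
The product $IJ$ is $\sum_{a<I}J$, with $a$ fresh. Every bounded arithmetical formula $P$ then has a total pure characteristic term $\chi(P)$, given by
\begin{align*}
\chi(I\le J)&=1-(I-J),&\chi(\neg P)&=1-\chi(P),\\
\chi(P\wedge Q)&=\chi(P)\chi(Q),&\chi(\exists a<I.\,P)&=1-(1-\textstyle\sum_{a<I}\chi(P)).
\end{align*}
The graph of a partial recursive function $f$ can effectively be written as $\exists z.\,R(\vec a,y,z)$ with $R$ bounded (see~\cite{HP}). Put
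\[ U=\triangle_b^{0,1}\,\chi(\neg\exists y<b.\,\exists z<b.\,R). \]
This tree is a chain, which ends at the first $b$ that bounds a solution $(y,z)$. So $U$ is defined exactly when $f(\vec a)$ is, and $\sum_{y<U}y\,\chi(\exists z<U.\,R)$ denotes $f$.

For types we use induction on the simple type. At $\Nat$, represent the two endpoints. At a function type take $[a<I]\cdot(\sigma\lin\tau)$, where $I$ represents the length of $F(\rho)$, and $\sigma,\tau$ represent the two sides of entry $a$ as functions of $(\rho,a)$.
\end{proof}

\subsection{Subject Reduction and Expansion}

We need an auxiliary system of call-by-value non-idempotent intersection types. Its properties are of a familiar kind~\cite{Carvalho,Ehr12}, but we have to keep track of the order of entries.

An \emph{exact type} $\theta,\alpha,\beta$ is a numerical type whose intervals are all singletons. The product $\Gamma\Delta$ of two contexts of exact types is defined if they agree on variables of type $\Nat$. It concatenates the lists of each function variable. A context is \emph{null} if it gives $[\,]$ to every function variable, and an empty product stands for any null context. Figure~\ref{fig:exact} defines the \emph{ordered typings} $\Gamma\Vdash_kt:\theta$. The same rules, with all lists read as multisets, define the \emph{unordered typings}. Every ordered typing gives an unordered one.

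\begin{figure}[t]
\begin{gather*}
\frac{\Gamma\text{ null}}{\Gamma,x:\theta\Vdash_0x:\theta}\qquad
\frac{\Gamma\text{ null}}{\Gamma\Vdash_0\nb m:\N[m]}\qquad
\frac{\Gamma\Vdash_kt:\N[m]}{\Gamma\Vdash_k\mathtt s(t):\N[m+1]}\qquad
\frac{\Gamma\Vdash_kt:\N[m]}{\Gamma\Vdash_k\mathtt p(t):\N[m-1]}\\[5pt]
\frac{\Gamma\Vdash_kt:[\alpha\lin\beta]\quad\Delta\Vdash_lu:\alpha}{\Gamma\Delta\Vdash_{k+l}t\,u:\beta}\qquad
\frac{\Gamma\Vdash_ks:\N[m]\quad\Delta\Vdash_lt_{\min(m,1)}:\theta}{\Gamma\Delta\Vdash_{k+l}\ifz s{t_0}{t_1}:\theta}\\[5pt]
\frac{(\Gamma_a,x:\alpha_a\Vdash_{k_a}t:\beta_a)_{a<r}}{\prod_a\Gamma_a\Vdash_{rc+\sum_ak_a}\lambda^cx.t:[\alpha_a\lin\beta_a]_{a<r}}\qquad
\frac{(\Gamma_b,x:[B_{b'}]_{b'\text{ child of }b}\Vdash_{k_b}t:[B_b])_{b<h}}{\prod_b\Gamma_b\Vdash_{hc+\sum_bk_b}\fix^cx.t:[B_b]_{b\text{ root}}}
\end{gather*}
\caption{Exact typing. In the last rule, $0,\dots,h-1$ are the nodes of a finite ordered forest, in pre-order.}\label{fig:exact}
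\end{figure}

A function variable which is not free in the term always receives $[\,]$. Variables which are not free can be removed from a context, or added to it with type $[\,]$ or $\N[m]$. Changing the charges in a term changes only the weights in its derivations.

\begin{lemma}[Splitting and Joining]\label{lem:split}
Let $v$ be a value of function type and $r\ge0$. In both variants, $\Gamma\Vdash_kv:\theta_0\cdots\theta_{r-1}$ if and only if there are typings $\Gamma_a\Vdash_{k_a}v:\theta_a$ with $\Gamma=\prod_a\Gamma_a$ and $k=\sum_ak_a$.
\end{lemma}
\begin{proof}
For a variable this is immediate. For an abstraction, regroup the premises. For a fixpoint, regroup the trees of the forest.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
We have $\Gamma\Vdash_kt[v/x]:\theta$ if and only if there are typings $\Gamma_1,x:\alpha\Vdash_{k_1}t:\theta$ and $\Gamma_2\Vdash_{k_2}v:\alpha$ with $\Gamma=\Gamma_1\Gamma_2$ and $k=k_1+k_2$. This holds for unordered typings, and for ordered typings if $v$ is closed.
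\end{lemma}
\begin{proof}
If $v=\nb m$, exchange the axioms for $x:\N[m]$ with those for the substituted numerals. Otherwise we use induction on $t$. The case $t=x$ is immediate. For another variable or a numeral, $\alpha=[\,]$ and Lemma~\ref{lem:split} applies with $r=0$.

In every other rule, the context of the conclusion is the product of those of the premises, less any bound variable. Its weight is the sum of theirs plus a number unaffected by substitution. From left to right, apply the induction hypothesis to each premise and join the resulting typings of $v$. From right to left, split the typing of $v$ according to the types of $x$ in the premises, and apply the induction hypothesis. In either direction the contexts of the typings of $v$ must be commuted past the other factors. This is possible for multisets, and also when $v$ is closed, since these contexts are then null.
\end{proof}

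\begin{proposition}[Exactness]\label{prop:exact}\leavevmode
\begin{enumerate}
\item If $t\to t'$ at cost $c$, the typings of $t$ are those of $t'$ with $c$ added to the weight. This holds for unordered typings, and for ordered typings if $t$ is closed.
\item A term with a typing has no infinite reduction.
\item For a closed term $t$ of type $\Nat$, in both variants, $\Vdash_kt:\N[m]$ if and only if $t\Downarrow^k\nb m$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. A derivation for $E[s]$ types the displayed $s$ exactly once, so it suffices to treat redexes. Arithmetical and conditional steps are immediate, and $\beta$-steps are Lemma~\ref{lem:subst}. A derivation of $\fix^cx.s:[B]$ uses a single tree. It consists of the root premise, which types $s:[B]$ with some $x:\alpha$, and of the forest below the root, which derives $\fix^cx.s:\alpha$. By Lemma~\ref{lem:subst}, such pairs correspond to typings $s[\fix^cx.s/x]:[B]$ of weight smaller by $c$.

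2. Pass to unordered typings and set all charges to $1$. Each $\beta$-step or unfolding then lowers the weight. Every other step preserves the weight and shrinks the term, if numerals have size one.

3. Use 1 and 2, and the fact that the only closed typing of $\nb m$ is $\Vdash_0\nb m:\N[m]$.
\end{proof}

In particular, $\Omega$ has no typing. Hence a derivation for $s;t$ gives $s$ the type $\N[0]$ and types $t$. Likewise, a derivation for $\case\ x\ (t_m)_{m\in M}$ has $x:\N[m]$ for some $m\in M$ and types $t_m$.

\subsection{Soundness}\label{sec:sound}

\begin{proposition}[Soundness]\label{prop:sound}
The rules of \dl\ and the rule $(\mathit{Cons})$ preserve truth. The rules of Figure~\ref{fig:exact} preserve satisfaction, so a term satisfies all its ordered and unordered typings.
\end{proposition}
\begin{proof}
For $(\mathit{Cons})$ this holds by definition. For a rule of Figure~\ref{fig:rules}, fix $\rho\vDash\Phi$ at which the final weight is defined, and a substitution $\gamma$ of finite potential in the final context. We leave $\rho$ implicit. The weights of the premise instances used below are then defined.

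A sum of function types instantiates to a concatenation, and a numeral of finite potential has potential $0$. Therefore
\[ \|\gamma\|_{\Gamma\uplus\Delta}=\|\gamma\|_\Gamma+\|\gamma\|_\Delta,\qquad\|\gamma\|_{\sum_{a<I}\Gamma}=\textstyle\sum_{a<I}\|\gamma\|_{\Gamma_a}, \]
where a subscript indicates the instance. Rules $(\mathit{Ax})$, $(n)$, $(s)$ and $(p)$ are immediate. Rule $(\mathit{Subs})$ follows from~\eqref{eq:sub}, and $(\mathit{App})$ from~\eqref{eq:app}. In $(\mathit{If})$, the test has finite potential, so it evaluates to some $m$ with $I\le m\le J$. The constraint on the selected branch thus holds, and we add the two bounds.

Let $c=1$ be the charge of the binder. In $(\lin)$, the premise at $a<I$ gives
\[ \|(\lambda^cx.t)\gamma\|_{\sigma_a\lin\tau_a}\le c+K_a+\|\gamma\|_{\Gamma_a}, \]
and we sum over $a$. In $(\mathit{Fix})$, let $v=(\fix^cx.t)\gamma$, and let $B_b$ be the instance of $B\{0/a\}$ at node $b$. One unfolding and~\eqref{eq:app}, followed by the two premises and~\eqref{eq:forest}, give
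\[ \|v\|_{B_b}\le c+\|t\gamma[v/x]\|_{[B_b]}\le c+J_b+\|\gamma\|_{\Gamma_b}+\sum_{b'\text{ child of }b}\|v\|_{B_{b'}}. \]
By induction from the leaves, the sum of $\|v\|_{B_b}$ over the roots is at most $\sum_{b<H}(c+J_b+\|\gamma\|_{\Gamma_b})$, as required.

The same calculations, with arbitrary $c$, apply to Figure~\ref{fig:exact}.
\end{proof}

\subsection{Uniformisation}\label{sec:unif}

The next result is a form of the uniformisation of~\cite{DLG,DLP}. Reading one indexed proof as a family of intersection type derivations is also the principle of indexed linear logic; see~\cite{Ehr20}.

\begin{proposition}[Uniformisation]\label{prop:unif}
Let $t$ be ordinary and $S$ defined. If every instance of $S$ is an ordered typing of $t$, then $\vdash t:S$.
\end{proposition}
\begin{proof}
We use induction on $t$. Let $S=(\phi;\Phi;\Gamma;K;\tau)$. Exact derivations are finite and can be checked. Exhaustive search therefore gives a partial recursive map sending each $\rho\vDash\Phi$ to a derivation $\pi_\rho$ of $S\rho$. By Lemma~\ref{lem:rep}, any number or type read off $\pi_\rho$ can be represented. This includes the case where $\Phi$ is unsatisfiable.

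By~\eqref{eq:sub} and $(\mathit{Subs})$, it suffices to derive a judgement which agrees with $S$ at each $\rho\vDash\Phi$. Variables of type $\Nat$ keep their type from $\Gamma$ in all premises. We describe the treatment of each function variable $f$, whose type we write as $\Gamma(f)=[e<L]\cdot C$.

\emph{Variables, numerals, $\mathtt s$ and $\mathtt p$.} Use $(\mathit{Ax})$ or $(n)$ in the first two cases. In the other two, represent the type in the premise of $\pi_\rho$ and apply the induction hypothesis.

\emph{Applications and conditionals.} Let $L_1,L_2$ represent the lengths of the lists of $f$ in the two premises of $\pi_\rho$. Give $f$ the types $[a<L_1]\cdot C\{a/e\}$ and $[b<L_2]\cdot C\{L_1+b/e\}$. Their instances are those two lists, and their sum exists and agrees with $\Gamma(f)$. Represent the weights and the remaining types. For an application, use the induction hypothesis twice and then $(\mathit{App})$. For a conditional, let $M$ represent the value of the test. The second premise of $\pi_\rho$ types the first branch when $M\le0$ and the second when $1\le M$. Apply the induction hypothesis to the test, and to each branch under its constraint, and then use $(\mathit{If})$.

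\emph{Abstractions.} Let $\tau=[a<I]\cdot(\sigma\lin\tau')$. Let $J$ and $L'$ represent the weight and the length of the list of $f$ in premise $a$ of $\pi_\rho$. Give $f$ the type
\begin{equation}\label{eq:slice}
[b'<L']\cdot C\{b'+\textstyle\sum_{a'<a}L'\{a'/a\}/e\}.
\end{equation}
Its instance at $(\rho,a)$ is that list, and its sum over $a<I$ exists and agrees with $\Gamma(f)$. Apply the induction hypothesis under $a<I$, with bound variable of type $\sigma$, weight $J$ and result type $\tau'$. Then use $(\lin)$.

\emph{Fixpoints.} Let $R$ represent the number of trees in the last rule of $\pi_\rho$. Let $I$, $J$ and $B$ represent the number of children, the weight and the arrow at node $b$. Then $H=\triangle_b^{0,R}I$ is the number of nodes. Put $A=B\{\mathit{child}(b,a)/b\}$, and type $f$ as in~\eqref{eq:slice}, with $b$ in the role of $a$. By~\eqref{eq:forest}, $[a<I]\cdot A$ instantiates to the list of arrows at the children of $b$. So the induction hypothesis under $b<H$ gives the first premise of $(\mathit{Fix})$. The second is $A\sqsubseteq A$, which holds because $A$ is defined for $b<H$ and $a<I$. The resulting type instantiates to the list of arrows at the roots.
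\end{proof}

\subsection{Completeness of the Original Rules}\label{sec:det}

\begin{theorem}[Completeness for Determinate Specifications]\label{th:det}
Let $t$ be ordinary, $S$ determinate, and $\vDash t:S$. Then $\vdash t:S^*$ for a specification $S^*$ with the same variables, constraints and weight, such that each $S^*\rho$ is a reordering of $S\rho$. If no instance of $S$ contains a table, then $\vdash t:S$.
\end{theorem}

The proof runs $t$ against a canonical client whose charges are unknowns. The use of test terms with formal parameters is borrowed from Ehrhard, Pagani and Tasson~\cite{EPT}.

\begin{proof}
Define closed values $g_\iota$, which supply inputs, and $d_o$, which check outputs:
\begin{align*}
g_{\N[m]}&=\nb m,&d_{\N[i,j]}&=\lambda^0x.\,\case\ x\ (\nb0)_{i\le m\le j},\\
g_{[\,]}&=\lambda^0y.\Omega,&d_{[\iota_a\lin o_a]_{a<r}}&=\lambda^0x.\,d_{o_0}(x\,g_{\iota_0});\dots;d_{o_{r-1}}(x\,g_{\iota_{r-1}});\nb0,\\
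g_{[o\lin\iota]}&=\lambda^0y.\,\tick^z(d_o\,y;g_\iota).
\end{align*}
For a table with set of arguments $M$, and result $\iota(m)$ at $m\in M$, take
\[ g=\lambda^0y.\,\case\ y\ (\tick^{z_m}g_{\iota(m)})_{m\in M}. \]
Every occurrence of $\tick$ has its own unknown $z$, to which we attach an allowance $r_z$. In a table, $r_{z_m}$ is the number of entries with argument $m$. Otherwise $r_z=1$. Simultaneous induction, using~\eqref{eq:app}, gives
\[ \|g_\iota\|_\iota\le\textstyle\sum_zr_zz,\qquad\|d_o\|_{o\lin\N[0]}\le\sum_zr_zz, \]
each sum ranging over the unknowns of the term concerned. In the case of a table, an entry with argument $m$ contributes $z_m+\|g_{\iota(m)}\|_{\iota(m)}$, and the second summand is $0$ if the entry is repeated.

Fix an instance $(\Gamma,k,\tau)$ of $S$. Its curried type $o$ is an output. For all values of the unknowns, $d_o\,\hat t$ therefore evaluates to $\nb0$ at cost at most $k+\sum_zr_zz$. By Proposition~\ref{prop:exact} it has an ordered derivation, which serves for all values of the unknowns. Its weight is $k_0+\sum_zn_zz$, where $k_0$ is the weight of the subderivation for $\hat t$ and $n_z$ is the number of times $\tick^z$ is typed. This weight equals the cost, so
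\[ k_0+\textstyle\sum_zn_zz\le k+\sum_zr_zz\qquad\text{for all values of the unknowns.} \]
Hence $k_0\le k$, and $n_z\le r_z$ for every $z$.

We claim that, within this derivation, $g_\iota:\theta$ implies $\iota^*\le\theta$, and $d_o:[\theta\lin\N[0]]$ implies $\theta\le o^*$, for some reorderings $\iota^*,o^*$. The proof is by simultaneous induction. The base types are immediate, and $g_{[\,]}$ only has type $[\,]$. Three cases remain.
\begin{itemize}
\item A type of $g_{[o\lin\iota]}$ has at most one entry, since each entry types $\tick^z$ once. The empty list satisfies the claim. An entry $\alpha\lin\beta$ comes from $d_o:[\alpha\lin\N[0]]$ and $g_\iota:\beta$. So $\alpha\le o^*$ and $\iota^*\le\beta$, as required.
\item For a table, each entry of $\theta$ is $\N[m]\lin\beta$ with $m\in M$ and $g_{\iota(m)}:\beta$. At most $r_{z_m}$ entries have argument $m$. Match them injectively with entries of the table having the same arguments. Move the matched entries to the front, in the order of $\theta$, and apply the induction hypothesis to their results.
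\item For $d_{[\iota_a\lin o_a]_{a<r}}$, all $r$ calls are typed, from left to right. So $\theta=[\alpha_a\lin\beta_a]_{a<r}$ with $g_{\iota_a}:\alpha_a$ and $d_{o_a}:[\beta_a\lin\N[0]]$, and the induction hypothesis applies.
\end{itemize}
The last case also shows that each abstraction added in $\hat t$ is typed with exactly one entry. Removing these abstractions gives an ordered typing $\Delta\Vdash_{k_0}t:\theta$ with $\Gamma^*\le\Delta$, $\theta\le\tau^*$ and $k_0\le k$, for a reordering $(\Gamma^*,k,\tau^*)$ of the instance.

Such a typing and reordering can be found from $\rho$ by exhaustive search. Represent both by Lemma~\ref{lem:rep}, keeping $S$ itself if there are no tables. Proposition~\ref{prop:unif}, followed by $(\mathit{Subs})$, concludes the proof.
\end{proof}

\begin{corollary}[Completeness for Functions]\label{cor:fun}
Let $t:\Nat\Rightarrow\Nat$ be closed and ordinary. There are pure index terms $C$ and $R$, defined at $a$ exactly when $t\,\nb a$ terminates and denoting its cost and result, such that
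\[ a;\ C\le C;\ \emptyset\vdash_Ct:[b<1]\cdot(\Nat[a]\lin\Nat[R]) \]
is derivable for every equational program. If $t$ is total, the constraint can be omitted.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:rep} provides $C$ and $R$. The judgement is true, determinate and free of tables.
\end{proof}

\subsection{Finite Determination}\label{sec:fin}

We now turn to arbitrary specifications. Their inputs may be underspecified or even inconsistent, so there is no canonical client. Let $\#\tau$ be the number of arrows in $\tau$. A numerical type is \emph{$n$-small} if $\#\tau\le n$ and all its endpoints are at most $n$. A typing is $n$-small if its context and type together meet these two bounds. Its weight is unrestricted. The aim of this subsection is the following result.

\begin{theorem}[Finite Determination]\label{th:fin}
Let $t$ satisfy a numerical specification whose curried type is $n$-small. If $u$ satisfies every $n$-small ordered typing of $t$, then $u$ satisfies that specification too.
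\end{theorem}

Two lemmas are needed. The first says that a lower bound on a potential is witnessed by a single client.

\begin{lemma}[Testing]\label{lem:test}
Let $u$ be closed, $k\in\mathbb N$ and $k\le\|u\|_\tau$. There is a closed value $d$ such that $q=\|d\|_{\tau\lin\N[0]}$ is finite and $\|d\,u\|_{\N[0]}\ge k+q$.
\end{lemma}
\begin{proof}
We use induction on $\tau$. If $u$ diverges, take $\lambda^0x.\nb0$. If $u\Downarrow^cv$, it suffices to treat $v$ and $\max(k-c,0)$. So assume that $u$ is a value. For $\tau=\N[i,j]$, take $d_{\N[i,j]}$ as above, for which $q=0$.

Let $\tau=[\sigma_a\lin\tau_a]_{a<r}$, and write $k=\sum_ak_a$ with $k_a\le\|u\|_{\sigma_a\lin\tau_a}$. From now on, $a$ ranges over the indices with $k_a>0$. By the definition of potential, there is a closed value $w_a$ such that $p_a=\|w_a\|_{\sigma_a}$ is finite and $\|u\,w_a\|_{\tau_a}\ge k_a+p_a$. The induction hypothesis gives $d_a$ with finite $q_a=\|d_a\|_{\tau_a\lin\N[0]}$ and
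\[ \|d_a(u\,w_a)\|_{\N[0]}\ge k_a+p_a+q_a. \]
Let $d=\lambda^0x.\,(\cdots;d_a(x\,w_a);\cdots;\nb0)$. By~\eqref{eq:app}, $\|d\,v\|_{\N[0]}\le\sum_a(p_a+q_a)+\|v\|_\tau$ for every closed value $v$. So $q\le\sum_a(p_a+q_a)$, while $\|d\,u\|_{\N[0]}\ge k+\sum_a(p_a+q_a)$.
\end{proof}

The second lemma concerns an expanded identity, which charges $X$ for every call passing through it and rejects numbers above $n$:
\[ W_\Nat=\lambda^0x.\,\case\ x\ (\nb m)_{m\le n},\qquad W_{T\Rightarrow U}=\lambda^0f.\lambda^Xy.\,W_U(f\,(W_T\,y)). \]

\begin{lemma}[Metering]\label{lem:meter}\leavevmode
\begin{enumerate}
\item If the endpoints of $\tau$ are at most $n$, then $\|W s\|_\tau\le\|s\|_\tau+X\cdot\#\tau$ for every closed $s$.
\item If $\Vdash_kW:[\theta\lin\theta']$ is an ordered typing, then $\theta=\theta'$, the endpoints of $\theta$ are at most $n$, and $k=X\cdot\#\theta$.
\end{enumerate}
\end{lemma}
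\begin{proof}
Both parts are by induction on the simple type, and are immediate at $\Nat$.

1. Let $\tau=[\sigma_a\lin\tau_a]_{a<r}$. We may assume $s\Downarrow^cv$, so that $Ws\Downarrow^cv'=\lambda^Xy.W(v(Wy))$. The induction hypothesis and~\eqref{eq:app} give, for every closed value $w$,
\[ \|v'w\|_{\tau_a}\le X+X\cdot\#\tau_a+\|v\|_{\sigma_a\lin\tau_a}+X\cdot\#\sigma_a+\|w\|_{\sigma_a}. \]
This bounds $\|v'\|_{\sigma_a\lin\tau_a}$, and we sum over $a$.

2. Let $\theta'=[\alpha_a\lin\beta_a]_{a<r}$. The premise for entry $a$ uses $W_T:[\alpha_a\lin\alpha]$, $f:[\alpha\lin\beta]$ and $W_U:[\beta\lin\beta_a]$, for some $\alpha,\beta$. By induction $\alpha=\alpha_a$ and $\beta=\beta_a$, their endpoints are at most $n$, and the entry contributes $X(1+\#\alpha_a+\#\beta_a)$ to the weight. The type $\theta$ of $f$ is the concatenation of these one-entry lists, which is $\theta'$.
\end{proof}

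\begin{proof}[Proof of Theorem~\ref{th:fin}]
First let the context be empty. Suppose that $\|t\|_\tau\le k<\|u\|_\tau$, with $\tau$ $n$-small. Lemma~\ref{lem:test} gives $d$ and $q$ with
\begin{equation}\label{eq:bad}
\|d\,u\|_{\N[0]}\ge k+1+q.
\end{equation}
Take $X=k+q+1$. By~\eqref{eq:app} and Lemma~\ref{lem:meter}(1),
\[ \|d\,(Wt)\|_{\N[0]}\le q+k+Xn<X(n+1). \]
By Proposition~\ref{prop:exact}, $d\,(Wt)$ has an ordered typing at $\N[0]$ of weight less than $X(n+1)$. By Lemma~\ref{lem:meter}(2), its derivation contains
\[ \Vdash_ld:[\theta\lin\N[0]]\quad\text{and}\quad\Vdash_jt:\theta,\qquad\text{with }l+X\cdot\#\theta+j<X(n+1), \]
and the endpoints of $\theta$ are at most $n$. Thus $\theta$ is $n$-small, and $\|u\|_\theta\le j$ by hypothesis. The two typings also give $\Vdash_{l+j}d\,t:\N[0]$, so $l+j$ is the cost of $d\,t$. Using~\eqref{eq:app} and the soundness of the typing of $d$, we get
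\[ \|d\,u\|_{\N[0]}\le l+j=\|d\,t\|_{\N[0]}\le q+k. \]
This contradicts~\eqref{eq:bad}.

For an arbitrary context, apply this case to $\hat t$ and $\hat u$. An $n$-small typing $\Vdash_j\hat t:\theta$ is obtained from typings of $t$ by the rule for abstractions. Each of these is $n$-small, since its context and type are made of disjoint parts of $\theta$. The term $u$ satisfies them, so $\|\hat u\|_\theta\le j$ by the soundness of that rule.
\end{proof}

\subsection{Deciding Entailment}\label{sec:dec}

\begin{theorem}[Decidability]\label{th:dec}
It is decidable whether finitely many numerical specifications entail another.
\end{theorem}

We replace arbitrary terms by finite pieces of their eager normal form trees~\cite{Lassen}, decorated with costs. That a non-idempotent type sees only a bounded part of a normal form is also the key to the decidability of inhabitation in~\cite{BKR}. Theorem~\ref{th:fin} lets us apply this idea to satisfaction.

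Fix $n$. We define $\lfloor t\rfloor_h$ for every term $t$, and $\langle v\rangle_h$ for every value $v$ without free variables of type $\Nat$. Let $\langle\nb m\rangle_h$ be $\nb m$ if $m\le n$, and $\Omega$ otherwise. At function types put
\[ \langle v\rangle_0=\lambda^0y.\Omega,\qquad\langle v\rangle_{h+1}=\lambda^0y.\lfloor v\,y\rfloor_h. \]
For terms, use the first clause which applies:
\[ \lfloor t\rfloor_h=\begin{cases}
\case\ y\ (\lfloor t[\nb m/y]\rfloor_h)_{m\le n}&\text{if $y$ is the first free variable of $t$ of type $\Nat$,}\\
\tick^c\langle v\rangle_h&\text{if }t\Downarrow^cv,\\
\tick^c\big(\langle\lambda^0y.E[y]\rangle_h\,(x\,\langle v\rangle_h)\big)&\text{if $t$ reduces to $E[x\,v]$ at cost $c$,}\\
\Omega&\text{if $t$ diverges.}
\end{cases} \]
The recursion is on $h$, with values before terms, and then on the number of free variables of type $\Nat$. We do not need it to be effective.

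\begin{lemma}[Truncation]\label{lem:trunc}
Every unordered typing of $\lfloor t\rfloor_h$ is one of $t$. The converse holds for typings with at most $h$ arrows and with endpoints at most $n$. The same is true of $\langle v\rangle_h$ and $v$.
\end{lemma}
\begin{proof}
We follow the recursion. Numerals are immediate. The value $\lambda^0y.\Omega$ has only the typings at $[\,]$, which all function values share, and a function type with no arrows is $[\,]$. For $\langle v\rangle_{h+1}$, Lemma~\ref{lem:split} reduces both directions to types with one entry. Now $\Gamma\Vdash_kv:[\alpha\lin\beta]$ is equivalent to $\Gamma,y:\alpha\Vdash_kv\,y:\beta$, which has one arrow fewer, so the induction hypothesis applies.

For terms, the first clause follows from Lemma~\ref{lem:subst}, the second from Proposition~\ref{prop:exact}(1), and the last from Proposition~\ref{prop:exact}(2).

In the third clause, the typings of $t$ are those of $E[x\,v]$ with $c$ added. Since the hole is typed exactly once, $E[x\,v]$ has the same unordered typings as $(\lambda^0y.E[y])(x\,v)$. Such a typing, with context $\Gamma$ and type $\theta$, comes from
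\[ \Gamma_1\Vdash_{k_1}\lambda^0y.E[y]:[\beta\lin\theta]\quad\text{and}\quad\Gamma_2\Vdash_{k_2}v:\alpha, \]
where $\Gamma$ is $\Gamma_1\Gamma_2$ with the entry $\alpha\lin\beta$ added to the type of $x$. Neither of these two typings has more arrows than the whole, or any new endpoint. The truncated term decomposes in the same way, so the induction hypothesis for the two values gives both directions.
\end{proof}

Write $\lfloor u\rfloor$ for $\lfloor u\rfloor_n$. Lemma~\ref{lem:trunc} and soundness supply the hypothesis of Theorem~\ref{th:fin} for the pairs $(u,\lfloor u\rfloor)$ and $(\lfloor u\rfloor,u)$. They also supply it for $(v\lfloor w\rfloor,v\,w)$, with any size bound. Therefore:
\begin{itemize}
\item[(a)] The terms $u$ and $\lfloor u\rfloor$ satisfy the same numerical specifications with $n$-small curried types. In particular, $\|w\|_\sigma=\|\lfloor w\rfloor\|_\sigma$ if $w$ is closed and $\sigma$ is $n$-small.
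\item[(b)] For closed values $v,w$ and every $\tau$, we have $\|v\,w\|_\tau\le\|v\lfloor w\rfloor\|_\tau$.
\end{itemize}

Now read the clauses above as a grammar, with a fresh unknown as the charge of each $\tick$. Each stage offers finitely many choices: a clause, a numeral $m\le n$, or a variable in scope. A variable used in the first clause leaves the scope. In the third clause, the simple types of the two values are determined by those of $x$ and $t$. So, given $n$, a simple context and a simple type, we can compute a finite set of \emph{$n$-templates}. Every $\lfloor u\rfloor$ is obtained from one of them by assigning numbers to the unknowns, and every such assignment gives a term of the right simple type.

\begin{proof}[Proof of Theorem~\ref{th:dec}]
Call a term \emph{finite} if $\fix$ occurs in it only within $\Omega$. Templates are finite. We claim that, for each closed finite term $s$ with unknown charges $\vec z$ and each numerical type $\tau$, one can compute a formula of Presburger arithmetic in $\vec z,k$ expressing $\|s\|_\tau\le k$.

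The proof is by induction on $\tau$. Reduction does not depend on charges. Treating $\Omega$ as an inert constant, normalisation of the simply typed $\lambda$-calculus shows that $s$ reaches either some $E[\Omega]$ or a finite value $v$. In the first case the formula is false. In the second we compute $v$ and the cost $c(\vec z)$, which is affine with coefficients in $\mathbb N$. If $\tau=\N[i,j]$ and $v=\nb m$, the formula is $i\le m\le j\wedge c(\vec z)\le k$.

Let $\tau=[\sigma_a\lin\tau_a]_{a<r}$, and choose $n$ such that $\tau$ is $n$-small. Then $\|v\|_{\sigma_a\lin\tau_a}\le k_a$ if and only if
\[ \|v\,s'\|_{\tau_a}\le k_a+\|s'\|_{\sigma_a} \]
for every instance $s'$ of a closed $n$-template. Necessity is~\eqref{eq:app}. For sufficiency, given a closed value $w$, take $s'=\lfloor w\rfloor$ and use (a) and (b). Hence $\|s\|_\tau\le k$ is equivalent to
\[ \exists k_0\dots k_{r-1}.\ \ c(\vec z)+\sum_ak_a\le k\ \wedge\ \bigwedge_{a<r}\bigwedge_{s'}\forall\vec z\,'\,\forall j.\,\big(\|s'\|_{\sigma_a}\le j\to\|v\,s'\|_{\tau_a}\le k_a+j\big), \]
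where $s'$ ranges over the finitely many templates, with fresh unknowns $\vec z\,'$. The induction hypothesis applies to both inner inequalities. This proves the claim.

Given an entailment problem, choose $n$ such that all its curried types are $n$-small. By (a), it has a counterexample if and only if some instance of an $n$-template $u$ is one. Applying the claim to the terms $\hat u$ turns this into a sentence of Presburger arithmetic, the first-order theory of $(\mathbb N,0,1,+,\le)$. That theory is decidable~\cite{Presburger}.
\end{proof}

\subsection{Relative Completeness at All Types}\label{sec:main}

We can now put the pieces together.

\begin{theorem}[Relative Completeness]\label{th:main}
Fix any equational program, possibly empty.
\begin{enumerate}
\item From specifications $S'$ and $S=(\phi;\Phi;\Gamma;K;\tau)$ one can compute a pure index term $D$ such that $S'\Rightarrow S$ if and only if $\phi;\Phi\vDash D\le D$.
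\item From an ordinary term $t$, in any simple context and of any simple type, one can compute a pure specification $S_t$ such that $\vdash t:S_t$ and, for every defined $S$,
\[ \vDash t:S\quad\Longleftrightarrow\quad S_t\Rightarrow S. \]
\item A judgement with a defined specification is true if and only if it is derivable in \dl\ extended with $(\mathit{Cons})$. One use of $(\mathit{Cons})$, as the last rule, suffices.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Consider the following procedure on input $\rho$. It first computes $S\rho$, which terminates exactly when this instance is defined. It then enumerates the defined instances of $S'$, by dovetailing over valuations. At each stage, starting with the empty set, it uses Theorem~\ref{th:dec} to test whether the instances found so far entail $S\rho$, and returns $0$ if they do. The procedure halts on all $\rho\vDash\Phi$ exactly when $S'\Rightarrow S$. Let $D$ represent it, by Lemma~\ref{lem:rep}.

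2. Code exact derivations by numbers. The specification $S_t$ has one index variable $a$. Its constraint is $1\le V$, where $V$ represents the characteristic function of ``$a$ codes an ordered derivation for $t$''. Its context, weight and type represent those in the conclusion of that derivation. The instances of $S_t$ are thus exactly the ordered typings of $t$, and $\vdash t:S_t$ by Proposition~\ref{prop:unif}.

If $S_t\Rightarrow S$, then $\vDash t:S$ by soundness. Conversely, let $\vDash t:S$, and take an instance $S\rho$ with $n$-small curried type. Only finitely many pairs $(\Delta,\theta)$ occur in $n$-small ordered typings of $t$. For each pair, choose the typing of least weight. A term which satisfies these satisfies all $n$-small ordered typings of $t$, and hence satisfies $S\rho$ by Theorem~\ref{th:fin}. So finitely many instances of $S_t$ entail $S\rho$.

3. Combine part 2 with Proposition~\ref{prop:sound}.
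\end{proof}

\section{Further Developments}

Theorem~\ref{th:main} means that a higher-order term can be typed once, by the original rules and before any client is known. Each later question about it, expressed as a specification, is then one index inequality. Moreover, $(\mathit{Cons})$ is conservative on determinate specifications without tables, by Proposition~\ref{prop:sound} and Theorem~\ref{th:det}. In particular it yields no new defined judgements about programs, so the bounds on machine steps in~\cite{DLP} remain valid.

Some questions are left open. Our decision procedure enumerates templates, and we have not determined the complexity of entailment. Nor do we know whether $(\mathit{Cons})$ can be replaced by finitely many structural rules. Finally, the proofs use charge $0$ in the environment. They do not cover the variant of truth, set aside in Section~\ref{sec:int}, in which all arguments must be ordinary.

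\section{Conclusions}

Relative completeness for call-by-value linear dependent types needs neither a universal equational program nor a restriction to first-order functions. The rules of Dal Lago and Petit capture determinate specifications of every order, up to reordering, but miss some others. A single rule of consequence captures all of them. The oracle remains first-order because a cost bound which holds against every environment also bounds the interaction with it.

\end{document}
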